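\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Unconditional weak uniqueness]
{On unconditional weak uniqueness and its failure for It\^o's equations with VMO diffusion and Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exponents for which smallness of the drift in a mixed-norm Morrey space forces all weak solutions of an It\^o equation with VMO diffusion to have the same law. Only the borderline exponents and one case in the plane are left open. Uniqueness holds under the Ladyzhenskaya--Prodi--Serrin condition with $d<p<\infty$. For $d\geq3$ it fails for a drift in $C(\bR;L_d)$.
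\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the uniqueness theorem of N.V.~Krylov \cite{K} and shows how far such a theorem can go.

Let $d\geq2$ and $\delta\in(0,1]$. Consider the equation
\begin{equation}\label{sde}
dx_t=\sigma(t,x_t)\,dw_t+b(t,x_t)\,dt,\qquad x_0=0,
\end{equation}
in $\bR^d$. Here $\sigma$ and $b$ are Borel, and $\sigma$ is a symmetric matrix with eigenvalues in $[\delta,\delta^{-1}]$. By a solution we always mean a weak solution, of which nothing is required beyond $\int_0^T|b(t,x_t)|\,dt<\infty$ (a.s.) for all $T$. Our assumptions are translation invariant, so the choice of the starting point is immaterial.

The drift is measured in the scale-invariant Morrey norm built on one of the two mixed norms
\begin{align}
\|f\|_{L_{p,q}}&=\Big(\int_{\bR}\Big(\int_{\bR^d}|f|^p\,dx\Big)^{q/p}dt\Big)^{1/q},\tag{I}\\
\|f\|_{L_{p,q}}&=\Big(\int_{\bR^d}\Big(\int_{\bR}|f|^q\,dt\Big)^{p/q}dx\Big)^{1/p}.\tag{II}
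\end{align}
Suppose that this Morrey norm of $b$ and the mean oscillation of $\sigma^2$ in $x$ are small. Krylov proves that \eqref{sde} has a solution, and that the law is unique among the solutions obeying certain estimates of potentials. For constant $\sigma$, such conditional uniqueness is due to R\"ockner and Zhao \cite{RZ1} (critical Lebesgue classes) and Kinzebulatov \cite{Ki} (Morrey classes). Uniqueness among \emph{all} solutions is obtained in \cite{K} when
\begin{equation}\label{old}
\frac dp+\frac1q\leq1,\quad\text{with norm (I) if $p\geq q$ and norm (II) if $p\leq q$}.
\end{equation}
This is the range of the mixed-norm Aleksandrov estimate. The recent monograph \cite{Kb} starts from the same estimate, and its uniqueness theorems are also conditional as a rule.

We show that the question is decided by the number
$$
\kappa=\frac dp+\frac1q\quad\text{for norm (I)},\qquad
\kappa=\frac{d-1}p+\frac2q\quad\text{for norm (II)}.
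$$
If $\kappa<1$, then all solutions have the same law, whichever of $p,q$ is larger (for $d=2$ and norm (II) we need $p\geq q$). If $\kappa>1$, this is false, even for unit diffusion and arbitrarily small Morrey norm. For all exponents, uniqueness holds among the solutions along which $|b|^\beta$ is summable, where $\beta>1$ can be fixed as close to one as we like.

Two cases remain open: $\kappa=1$ outside \eqref{old}, and $d=2$ with norm (II) and $\kappa<1<2/p+1/q$.

Three examples show what is gained. Under the Ladyzhenskaya--Prodi--Serrin condition with $d<p<d+1$, uniqueness is only conditional in \cite{RZ1} and in Remark 3.14 of \cite{K}; here it is unconditional. It is also unconditional if $d\geq3$ and $\sup_t|b(t,\cdot)|$ is small in weak $L_d$, whereas \eqref{old} requires $p>d$. On the other hand, for $b\in C([0,T];L_d)$ the conditional uniqueness in \cite{RZ1} and \cite{RZ2} cannot be made unconditional.

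The closest counterexamples we know are those of L\"u and R\"ockner \cite{LR}. Their drifts are divergence free, which ours is not. However, they are constructed in supercritical classes, namely Lebesgue spaces $L_{p,q}$ with $d/p+1/q>1$ and $C([0,T];L_r)$ with $r<d$. Our drift satisfies all the assumptions of the conditional uniqueness theorem of \cite{K}. A phenomenon opposite to ours, a critical drift with uniqueness in law and no strong solution, was found by Luo and Zhao \cite{LZ}.

The positive result rests on a Morrey-space substitute for the Aleksandrov estimate (Theorem \ref{est}). In its proof we measure, on each scale, how far a vector measure is from having constant direction, and we use that these defects have a telescoping sum. This idea comes from the work of Ayoush, Stolyarov, and Wojciechowski \cite{ASW} and Stolyarov \cite{St} on $L_1$ Sobolev inequalities.

The counterexample is built by convex integration with concentrated moving densities, followed by the superposition principle. This scheme was developed in \cite{MS}, \cite{MSa}, \cite{BCD} and is used in \cite{LR}. In our version a step removes only a small fraction of the error. The gain comes from the fact that a small transversal correction lengthens a vector only to second order, a fact familiar from the differentiability theory of Lipschitz functions \cite{Pr}.

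The results are stated in Section \ref{s2}. The estimate of potentials is proved in Section \ref{s3} and uniqueness in Section \ref{s4}. Section \ref{s5} contains the counterexample. The facts taken from other papers are collected in Section \ref{s6}.

We end with notation. Let $B_r(x)$ be the open ball of radius $r$ centered at $x$, $B_r=B_r(0)$, $C_r=[0,r^2)\times B_r$, and let $\bC_r$ be the set of translates of $C_r$. Put $a=\sigma^2/2$ and
$$
\cL_0=\partial_t+a^{ij}D_{ij},\qquad
\langle f\rangle_C=\frac{\|fI_C\|_{L_{p,q}}}{\|I_C\|_{L_{p,q}}},\qquad
[f]_\rho=\sup_{r\leq\rho}\,\sup_{C\in\bC_r}r\langle f\rangle_C .
$$
The average of $f$ over a set $\Gamma$ is $(f)_\Gamma$. If $a_C(t)$ is the average of $a(t,\cdot)$ over the base of $C$, then
$$
a^\sharp_\rho=\sup_{r\leq\rho}\,\sup_{C\in\bC_r}(|a-a_C|)_C .
$$
The space $W^{1,2}_{p,q}$ consists of the $u$ with $u,Du,D^2u,\partial_tu\in L_{p,q}$. One index is dropped if $p=q$. The letter $N$ stands for constants that may vary from line to line and depend only on the parameters named in the statement being proved.

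\section{Main results}\label{s2}

Throughout, one of the norms (I), (II) is fixed and, as in \cite{K},
$$
p,q\in(1,\infty),\qquad \frac dp+\frac2q\geq1 .
$$

\begin{assumption}[$\theta,\hat b$]\label{ass}
For some $\rho_0>0$ we have $a^\sharp_{\rho_0}\leq\theta$ and $[b]_{\rho_0}\leq\hat b$.
\end{assumption}

The substitution $x_t\to r^{-1}x_{r^2t}$ preserves this assumption and replaces $\rho_0$ with $\rho_0/r$. So in the proofs we take $\rho_0=2d$.

\begin{theorem}[Unconditional uniqueness]\label{main}
Let $\kappa<1$. If $d=2$ and the norm is {\rm(II)}, assume also that $p\geq q$. Then there are $\theta,\hat b>0$, depending only on $d,\delta,p,q$, such that under Assumption \ref{ass} equation \eqref{sde} has a solution and all its solutions have the same law.
\end{theorem}

\begin{theorem}[Conditional uniqueness]\label{cond}
Let $\kappa$ be arbitrary and let $1<\beta<\min(2,p,q)$. Then there are $\theta,\hat b>0$, depending only on $d,\delta,p,q,\beta$, such that under Assumption \ref{ass} equation \eqref{sde} has a solution satisfying
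\begin{equation}\label{beta}
\int_0^T|b(t,x_t)|^\beta\,dt<\infty\quad\text{(a.s.) for all }T<\infty,
\end{equation}
and all such solutions have the same law.
\end{theorem}

\begin{theorem}[Nonuniqueness]\label{non}
Let $d\geq2$ and let $\sigma$ be the unit matrix. There is a Borel $b$ with compact support such that

(i) $[b]_\rho\to0$ as $\rho\downarrow0$, for either norm and all $p,q$ with $\kappa>1$;

(ii) $b\in C(\bR;L_d(\bR^d))$ if $d\geq3$;

(iii) equation \eqref{sde} has two solutions with different laws, and both satisfy $E\int_0^\infty|b(t,x_t)|\,dt<\infty$.
\end{theorem}

\begin{corollary}
Let $a^\sharp_\rho\to0$ as $\rho\downarrow0$. Then \eqref{sde} is solvable and all solutions have the same law in each of the following cases:

(a) $b\in L_{p,q}$ with norm {\rm(I)}, $d<p<\infty$, and $d/p+2/q=1$;

(b) $d\geq3$, $d-1<p\leq d$, $|b(t,x)|\leq h(x)$, and the supremum of $r^{p-d}\int_{B_r(x)}h^p\,dy$ over $r\leq1$ and $x\in\bR^d$ does not exceed a certain constant $c(d,\delta,p)>0$.
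\end{corollary}

Indeed, in (a) we have $\kappa=1-1/q$, and $[b]_\rho\to0$ by the absolute continuity of the norm. In (b) use norm (II) with large $q$. Case (b) with $p<d$ contains all $h$ with small weak $L_d$ norm.

\begin{remark}
The estimate of potentials assumed in Theorem 3.8 (ii) of \cite{K}, applied to the single function $|b|^\beta$, gives \eqref{beta}. So Theorem \ref{cond} asks less of a solution. By Theorem \ref{non} it is false for $\beta=1$.
\end{remark}

\section{Potentials of It\^o processes with summable drift}\label{s3}

In this section $\kappa<1$ and we are in one of two cases:

(A) norm (I) with $p\leq q$, or norm (II) with $q\leq p$;

(B) norm (II) with $p<q$, and $d\geq3$.

\noindent
Let $s$ be the outer exponent: $s=q$ for (I) and $s=p$ for (II). Then $\kappa=d/p+2/q-1/s$. Hence $d/p+2/q<2$ and
$$
\alpha:=s(d/p+2/q-1)\in[0,1).
$$
Fix $\gamma,\gamma'$, depending only on $\alpha$, such that $\alpha<\gamma<\gamma'<1$.

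\begin{theorem}\label{est}
There are $\theta>0$ and $N$, depending only on $d,\delta,p,q$, such that the following holds if $a^\sharp_{2d}\leq\theta$. Let $dx_t=\sigma(t,x_t)\,dw_t+b_t\,dt$, where $b_t$ is any progressively measurable locally summable process. Let $\rho\in(0,1]$ and let $\tau_0\leq\tau_1\leq\tau_0+\rho^2$ be bounded stopping times. Then for Borel $f\geq0$
\begin{equation}\label{est1}
E\int_{\tau_0}^{\tau_1}f(t,x_t)\,dt\leq N[f]_\rho\Big(\rho P(\tau_0<\tau_1)+E\int_{\tau_0}^{\tau_1}|b_t|\,dt\Big),
\end{equation}
provided that the last expectation is finite.
\end{theorem}

We first restate the problem in terms of measures. A \emph{triple} $(\mu,F,\pi)$ consists of finite measures on $\bR^{d+1}$: a nonnegative $\mu$ with density in $L_{(d+1)/d}$, an $\bR^d$-valued $F$, and a signed $\pi$, such that
\begin{equation}\label{tr}
\int\cL_0h\,d\mu+\int Dh\cdot dF=\int h\,d\pi
\end{equation}
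for $h\in C_0^\infty(\bR^{d+1})$. By density and embedding, \eqref{tr} then holds for all $h\in W^{1,2}_{2d+4}$. Let $\cN$ be the sum of the total variations of $\mu$, $F$, and $\pi$.

By It\^o's formula and Theorem \ref{alex}, the process in Theorem \ref{est} defines a triple:
\begin{equation}\label{occ}
\mu(\Gamma)=E\int_{\tau_0}^{\tau_1}I_\Gamma(t,x_t)\,dt,\qquad
F(\Gamma)=E\int_{\tau_0}^{\tau_1}I_\Gamma(t,x_t)b_t\,dt,
\end{equation}
and $\pi$ is the law of $(\tau_1,x_{\tau_1})$ minus the law of $(\tau_0,x_{\tau_0})$.

Triples can be rescaled. The images of $\mu/r$, $F$, $r\pi$ under the map $(t,x)\to(t/r^2,x/r)$ form a triple for the matrix $a(r^2t,rx)$. If $r\leq1$, this matrix again satisfies $a^\sharp_{2d}\leq\theta$.

Let $\Lambda\geq6$ be a multiple of $3$, to be chosen in Lemma \ref{step}. Set $P_k=[0,\Lambda^{-2k})\times[0,\Lambda^{-k})^d$. Given $z_0\in[0,1)^{d+1}$, let $\cD_k$, $k\geq0$, be the lattice partition of $\bR^{d+1}$ into translates of $P_k$ that has $z_0$ as a vertex. Its elements are the \emph{boxes} of level $k$. For $Q\in\cD_k$ let $Q^*$ be the union of $Q$ and its $3^{d+1}-1$ neighbors. If $k\geq1$, let $\hat Q\in\cD_{k-1}$ be the parent of $Q$. With $r=\Lambda^{-k}$ define
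$$
S_n(Q)=\sum_{P\in\cD_{k+n},\,P\subset Q^*}|F(P)|,\qquad
M(Q)=r^{-1}\mu(Q^*)+S_0(Q),
$$
$$
J(Q)=r|\pi|(Q^*)+\sum_{n\geq1}2^{-n}\big(S_n(Q)-|F(Q^*)|\big).
$$
Here $|F(P)|$ is the length of the vector $F(P)$, to be distinguished from the variation $|F|(P)$. The terms of the last series are nonnegative. They vanish if $F$ has constant direction in $Q^*$.

\begin{lemma}\label{shift}
One can choose $z_0$ so that $\sum_{k\geq0}\sum_{Q\in\cD_k}J(Q)\leq N(d)\cN$.
\end{lemma}

Proof. The terms with $\pi$ form a geometric series. For a rectangle $P$ put
$$
m(P)=|P|^{-1}\int_{\bR^{d+1}}|F(z+P)|\,dz\leq\cN .
$$
If $P$ is a disjoint union of translates of $P'$, then $m(P)\leq m(P')$. Since $3$ divides $\Lambda$, this gives $m(P_{k-1})\leq m(P_k^*)$. Hence the average over $z_0$ of $\sum_{Q\in\cD_k}(S_n(Q)-|F(Q^*)|)$ is
$$
3^{d+1}\big(m(P_{k+n})-m(P_k^*)\big)\leq3^{d+1}\big(m(P_{k+n})-m(P_{k-1})\big).
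$$
The sum over $k$ telescopes and is at most $3^{d+1}(n+1)\cN$. Multiply by $2^{-n}$, sum over $n$, and take a $z_0$ at which the total does not exceed its average. \qed

We now group boxes. A \emph{stack} of level $k$ is, in case (A), a single box of $\cD_k$. In case (B) it is the family of all boxes of $\cD_k$ with a given projection on $\bR^d$. If $R\in\cD_j$ and $n\geq0$, an \emph{$R$-stack of depth $n$} is the nonempty family of those boxes of a stack of level $j+n$ that lie in $R$. The parents of the boxes of a stack $\Sigma$ of positive level form a stack $\hat\Sigma$, and likewise for $R$-stacks of positive depth. We write $M(\Sigma)$ and $J(\Sigma)$ for the sums over $Q\in\Sigma$.

\begin{lemma}\label{step}
There are $\Lambda$, $\theta>0$, and $N$, depending only on $d,\delta,p,q$, such that, if $a^\sharp_{2d}\leq\theta$, then for any triple and any $z_0$
\begin{equation}\label{step1}
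M(\Sigma)\leq\tfrac12\Lambda^{-\gamma}M(\hat\Sigma)+NJ(\hat\Sigma)
\end{equation}
for all stacks of positive level and all $R$-stacks of positive depth.
\end{lemma}

Proof. By summation it suffices to treat a $Q$-stack $\Sigma$ of depth one. By scaling and translation we may take $Q=[0,1)^{d+1}\in\cD_0$. Write $M,J,S_n$ for the values at $Q$. Put $\ell=1/\Lambda$ and $\Gamma=\bigcup_{P\in\Sigma}P^*$. In this proof the constants $N$ do not depend on $\Lambda$, while $N_\Lambda$ may.

\emph{Step 1. Straightening $F$.} Take a unit vector $e$ with $e\cdot F(Q^*)=|F(Q^*)|$ and an integer $n\geq1$. Let $\nu$ be the measure that puts the mass $|F(P)|$ at the center $z_P$ of each $P\in\cD_n$, $P\subset Q^*$. Each point lies in at most three of the sets $P^*$, $P\in\Sigma$. Therefore
\begin{equation}\label{nu}
\nu(Q^*)=S_n\leq M+2^nJ,\qquad M(\Sigma)\leq3\big(\ell^{-1}\mu(\Gamma)+\nu(\Gamma)\big).
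\end{equation}

For a vector field $V$ vanishing outside $Q^*$, let $\|V\|$ be its H\"older norm of order $1/2$ in the metric $|t|^{1/2}+|x|$. We claim that
\begin{equation}\label{flat}
\Big|\int V\cdot dF-\int V\cdot e\,d\nu\Big|\leq N\|V\|(2^{-n}M+4^nJ).
\end{equation}
In the following sums $P\subset Q^*$. First,
$$
\int V\cdot dF-\sum_{P\in\cD_n}V(z_P)\cdot F(P)
=\sum_{j>n}\sum_{P\in\cD_j}\big(V(z_P)-V(z_{\hat P})\big)\cdot F(P).
$$
Since $\Lambda^{1/2}\geq2$, the absolute value of this is at most
$$
N\|V\|\sum_{j>n}2^{-j}S_j\leq N\|V\|(2^{-n}M+J).
$$
Second, for any vector $\xi$ we have $\big|\xi-e|\xi|\big|^2=2|\xi|(|\xi|-e\cdot\xi)$. So by Cauchy's inequality
$$
\sum_{P\in\cD_n}\big|F(P)-e|F(P)|\big|\leq\big(2S_n(S_n-|F(Q^*)|)\big)^{1/2}\leq2^{-n}S_n+4^nJ.
$$
This proves \eqref{flat}. The case $n=1$ also gives
\begin{equation}\label{rough}
\Big|\int V\cdot dF\Big|\leq N\|V\|(M+J).
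\end{equation}

\emph{Step 2. Freezing $a$.} Fix smooth $\zeta,\zeta_1$ with values in $[0,1]$ and compact supports in the interior of $Q^*$. We require that $\zeta=1$ on $[-1/2,3/2]^{d+1}\supset\Gamma$ and that $\zeta_1=1$ on the support of $\zeta$. Let $\bar a(t)=a_C(t)$, where $Q^*\subset C\in\bC_{2d}$, and let $g=|a-\bar a|I_{Q^*}$. Then $\|g\|_{L_{2d+4}}\leq N\theta^{1/(2d+4)}$.

By Theorem \ref{pde} (i) we can solve $\cL_0u-\lambda_0u=-g$ in $W^{1,2}_{2d+4}$. By embedding, the H\"older norms of order $1/2$ of $u$ and $Du$ are at most $N\theta^{1/(2d+4)}$. Insert $h=\zeta_1u$ into \eqref{tr} and use \eqref{rough}. We get
\begin{equation}\label{freeze}
\int\zeta_1|a-\bar a|\,d\mu\leq N\theta^{1/(2d+4)}(M+J).
\end{equation}

\emph{Step 3. A barrier.} Let $\bar\cL=\partial_t+\bar a^{ij}(t)D_{ij}$. We construct $h$ and $G$ such that on $Q^*$
\begin{equation}\label{bar}
\bar\cL h\geq G\geq2\ell^{-1}I_\Gamma\ \text{(a.e.)},\quad
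e\cdot Dh\geq I_\Gamma,\quad
|h|\leq N\ell^{\gamma'},\quad
|Dh|^2\leq N\ell^{\gamma'}G.
\end{equation}
The functions $h,Dh,D^2h$ will be bounded and Lipschitz on $Q^*$ with constant $N_\Lambda$.

Let $(t_0,x_0)$ be the center of a box of $\Sigma$, and write $x-x_0=ye+z$ with $y\in\bR$, $z\perp e$. Take $\chi\in C_0^\infty(\bR)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2\sqrt d,2\sqrt d]$. Let $\Phi(y)=\int_{-\infty}^y\chi$.

In case (A) put $\tau=(t-t_0)/\ell^2$ and
$$
h=\ell\,\Phi(y/\ell)\chi(\tau)+2K\ell\arctan\tau,\qquad G=K\ell^{-1}(1+\tau^2)^{-1}.
$$
The first term of $h$ vanishes for $|\tau|\geq N$. Its gradient is bounded by one, and its image under $\bar\cL$ by $N/\ell$. The image of the second term is $2G$. So \eqref{bar} holds if $K=K(d,\delta)$ is large.

In case (B) put $G_0(z)=\ell^{\gamma'}(\ell^2+|z|^2)^{-(1+\gamma')/2}$. For $t<t'$ take a centered Gaussian vector with covariance $2\int_t^{t'}\bar a$, and let $g_{t,t'}$ be the density of its projection on $e^\perp$. The function
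$$
h_0(t,z)=-\int_t^2g_{t,t'}*G_0(z)\,dt'
$$
satisfies $\bar\cL h_0=G_0$ and $e\cdot Dh_0=0$. Since $1+\gamma'<2\leq d-1$, the function $|z|^{-1-\gamma'}$ is locally summable on $e^\perp$. Hence the Gaussian bounds for $g_{t,t'}$ and its gradient give
$$
g_{t,t'}*G_0+\sqrt{t'-t}\,|Dg_{t,t'}*G_0|\leq N\ell^{\gamma'}(\ell^2+|z|^2+t'-t)^{-(1+\gamma')/2}.
$$
Integrating in $t'$ we find $|h_0|\leq N\ell^{\gamma'}$ and $|Dh_0|\leq N\ell^{\gamma'}(\ell+|z|)^{-\gamma'}$. As $2\gamma'<1+\gamma'$, it follows that $|Dh_0|^2\leq N\ell^{\gamma'}G_0$ on $Q^*$. Now take
$$
h=\ell\,\Phi(y/\ell)\chi(|z|/\ell)+2Kh_0,\qquad G=KG_0 .
$$
The first term vanishes outside the set $|z|\leq N\ell$, on which $G_0\geq1/(N\ell)$. Its gradient is bounded by $N$, and its image under $\bar\cL$ by $N/\ell$. Again \eqref{bar} holds for large $K$ independent of $\Lambda$.

\emph{Step 4.} Let $H=\zeta^2h$. By \eqref{bar} and Young's inequality,
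$$
\bar\cL H\geq\zeta^2G-N\zeta(\ell^{\gamma'}G)^{1/2}-N\ell^{\gamma'}\geq\ell^{-1}I_\Gamma-N\ell^{\gamma'},
\qquad e\cdot DH\geq I_\Gamma-N\ell^{\gamma'} .
$$
Integrate these inequalities over $Q^*$ with respect to $\mu$ and $\nu$, respectively. On the other hand, \eqref{tr}, \eqref{flat}, and \eqref{freeze} show that, for $\theta\leq1$,
$$
\int\bar\cL H\,d\mu+\int e\cdot DH\,d\nu\leq N_\Lambda\big((2^{-n}+\theta^{1/(2d+4)})M+4^nJ\big).
$$
In view of \eqref{nu},
$$
M(\Sigma)\leq\big(N\Lambda^{-\gamma'}+N_\Lambda(2^{-n}+\theta^{1/(2d+4)})\big)M+N_\Lambda4^nJ .
$$
Choose $\Lambda$ so that $N\Lambda^{-\gamma'}\leq\Lambda^{-\gamma}/4$. Then choose $n$ large and $\theta$ small. The lemma is proved. \qed

From now on $\Lambda$ is fixed. We take $\theta$ small enough for Lemma \ref{step}, and for Theorem \ref{pde} with both $(p,q)$ and $(2d+4,2d+4)$.

\begin{lemma}\label{coef}
Let $f\geq0$ be bounded with compact support. There are numbers $c(Q)\geq0$ such that
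\begin{equation}\label{c0}
\int f\,d\mu\leq N\|f\|_{L_{p,q}}\cN+\sum_{k\geq1}\sum_{Q\in\cD_k}c(Q)|F(Q)|
\end{equation}
and, with $\bar c(\Sigma)=\sup_{Q\in\Sigma}c(Q)$, for $k,n\geq1$ and any box $R$
\begin{align}
\sum_{\text{stacks of level }k}\bar c(\Sigma)^s&\leq N\Lambda^{k\alpha}\|f\|_{L_{p,q}}^s,\label{c1}\\
\sum_{R\text{-stacks of depth }n}\bar c(\Sigma)^s&\leq N\Lambda^{n\alpha}\big(\|f\|_{L_{p,q}}+[f]_1\big)^s.\label{c2}
\end{align}
Here $N=N(d,\delta,p,q)$.
\end{lemma}

Proof. For a large $\lambda=\lambda(d,\delta,p,q)$ let $u\in W^{1,2}_{p,q}\cap W^{1,2}_{2d+4}$ solve $\cL_0u-\lambda u=-f$. Put $g=|\partial_tu|+|D^2u|$. By Theorem \ref{pde} and the inequality $d/p+2/q<2$,
$$
\sup|u|+\|u\|_{W^{1,2}_{p,q}}\leq N\|f\|_{L_{p,q}},\qquad [g]_1\leq N\big(\|f\|_{L_{p,q}}+[f]_1\big).
$$
By \eqref{tr},
$$
\int f\,d\mu=\lambda\int u\,d\mu-\int u\,d\pi+\int Du\cdot dF .
$$
The averages of $Du$ over the boxes of level $k$ converge to $Du$ uniformly as $k\to\infty$. Those of level zero are bounded by $N\|f\|_{L_{p,q}}$. This yields \eqref{c0} with $c(Q)=|(Du)_Q-(Du)_{\hat Q}|$.

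For a box $P$ of spatial side $r$ we have the Poincar\'e inequality
$$
(|Du-(Du)_P|)_P\leq Nr(g)_P .
$$
To see it, compare $Du(t,\cdot)$ with $\int Du(t,x)\eta(x)\,dx$, where $\eta$ is a smooth probability density in the base of $P$ with $|D\eta|\leq Nr^{-d-1}$. The $t$-derivative of this integral is $-\int\partial_tu\,D\eta\,dx$.

Taking $P=\hat Q$ and using H\"older's inequality, we get
$$
c(Q)^s\leq N\Lambda^{k\alpha}\|gI_{\hat Q}\|^s_{L_{p,q}},\qquad Q\in\cD_k .
$$
Next, let $U$ be $\bR^{d+1}$ or a box of level less than $k$. Let $U_\Sigma$ be the part of $U$ covered by a stack $\Sigma$ of level $k-1$. Then
$$
\sum_\Sigma\|gI_{U_\Sigma}\|^s_{L_{p,q}}\leq\|gI_U\|^s_{L_{p,q}} .
$$
In case (B) this is the additivity of the outer integral. In case (A) we also use that the inner integral is raised to a power not less than one.

Each stack is the parent of at most $\Lambda^{d+2}$ stacks. So $U=\bR^{d+1}$ gives \eqref{c1}. The choice $U=R\in\cD_{k-n}$ gives \eqref{c2}, because $\|gI_R\|^s_{L_{p,q}}\leq N\Lambda^{-(k-n)\alpha}[g]_1^s$. \qed

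{\bf Proof of Theorem \ref{est}.} It suffices to prove that for every triple
\begin{equation}\label{goal}
\int f\,d\mu\leq N[f]_1\cN .
\end{equation}
Indeed, \eqref{est1} is \eqref{goal} for the triple \eqref{occ} rescaled with $r=\rho$.

If $0\leq\zeta\in C_0^\infty(\bR^{d+1})$, then
$$
\big(\zeta\mu,\ \ \zeta F+2(aD\zeta)\mu,\ \ \zeta\pi-(\cL_0\zeta)\mu-D\zeta\cdot F\big)
$$
is again a triple. Let $\zeta$ run through a partition of unity formed by the integer translates of one function. The total variations of these triples add up to at most $N\cN$. Hence we may assume that $f$ vanishes outside a cube of side $2$. We may also assume that $f$ is bounded and $[f]_1=1$. Then $\|f\|_{L_{p,q}}\leq N$.

Take $z_0$ from Lemma \ref{shift}. We have to bound the double sum in \eqref{c0} by $N\cN$. Note that $c(Q)\leq N$, by \eqref{c2} with $n=1$.

Fix a box $R$ and put $\epsilon=(\gamma-\alpha)/(2s)$. Call an $R$-stack of depth $n\geq1$ \emph{heavy} if $\bar c(\Sigma)>K\Lambda^{-n\epsilon}$. By \eqref{c2} there are at most $NK^{-s}\Lambda^{n(\alpha+\gamma)/2}$ heavy $R$-stacks of depth $n$. For an $R$-stack $\Sigma$ define
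$$
w(\Sigma)=\sum_{\Sigma'}\Lambda^{-\gamma(\operatorname{depth}\Sigma'-\operatorname{depth}\Sigma)},
$$
where the sum is over the heavy ones among $\Sigma$ and its descendants. Choose $K=K(d,\delta,p,q)$ so that $w(\{R\})\leq1/2$.

Call $\Sigma$ \emph{free} if $w<1$ for it and all its ancestors. Call it \emph{stopping} if its parent is free and $w(\Sigma)\geq1$. Let $\cT(R)$ and $\cS(R)$ be the sets of boxes that belong to free and to stopping $R$-stacks, respectively.

A free $\Sigma$ is not heavy, so $\Lambda^{-\gamma}\sum_{\hat\Sigma'=\Sigma}w(\Sigma')=w(\Sigma)<1$. Then \eqref{step1} gives
$$
\sum_{\hat\Sigma'=\Sigma}w(\Sigma')M(\Sigma')\leq w(\Sigma)M(\Sigma)+NJ(\Sigma).
$$
Add these inequalities over the free $R$-stacks of depth at most $n$, cancel the common terms, and let $n\to\infty$. The result is
\begin{equation}\label{gen}
\sum_{Q\in\cS(R)}M(Q)\leq\tfrac12M(R)+N\sum_{Q\in\cT(R)}J(Q).
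\end{equation}

Let $\cS_0=\cD_0$, $\cS_{j+1}=\bigcup_{R\in\cS_j}\cS(R)$, and $\cS=\bigcup_j\cS_j$. The families $\cT(R)$, $R\in\cS$, partition the set of all boxes. Also $\sum_{R\in\cS_0}M(R)\leq3^{d+1}\cN$. So \eqref{gen} and Lemma \ref{shift} imply
\begin{equation}\label{sumM}
\sum_{R\in\cS}M(R)\leq N\cN .
\end{equation}
Since $|F(Q)|\leq M(Q)$, this takes care of the terms of \eqref{c0} with $Q\in\cS$.

Any other box lies in some $\cT(R)$, $R\in\cS$, at a depth $n\geq1$, and has $c(Q)\leq K\Lambda^{-n\epsilon}$. Let $R'$ be the part of $R$ not covered by $\cS(R)$. A box of $\cS(R)$ is either contained in a given box of $\cT(R)$ or disjoint from it. Therefore, for each $n$, the sum of $|F(Q)|$ over the boxes $Q\in\cT(R)$ of depth $n$ is at most
$$
|F|(R')+\sum_{P\in\cS(R)}M(P).
$$
The sets $R'$, $R\in\cS$, are disjoint. Summing over $n$ and $R$ and using \eqref{sumM}, we obtain \eqref{goal}. The theorem is proved. \qed

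\section{Weak uniqueness}\label{s4}

\begin{theorem}\label{kry}
Let $\kappa<1$ and let {\rm(A)} or {\rm(B)} hold. There are $\theta,\hat b>0$, depending only on $d,\delta,p,q$, such that, if $a^\sharp_{2d}\leq\theta$ and $[b]_1\leq\hat b$, then every solution of \eqref{sde} satisfies
$$
E\int_0^Tf(t,x_t)\,dt\leq N(d,\delta,p,q,T)\|f\|_{L_{p,q}}
$$
for all Borel $f\geq0$ and $T<\infty$.
\end{theorem}

Proof. Here $N$ does not depend on $T$, and $N_T$ may. Let $\tau$ be a stopping time, $\rho\leq1$, and
$$
\tau^m=m\wedge\inf\Big\{t:\int_0^t|b(t',x_{t'})|\,dt'\geq m\Big\}.
$$
Apply \eqref{est1} with $f=|b|$, $\tau_0=\tau\wedge\tau^m$, and $\tau_1=(\tau+\rho^2)\wedge\tau^m$. For small $\hat b\leq1$ the last term, which is finite, is absorbed by the left-hand side. Letting $m\to\infty$ we get
\begin{equation}\label{mod}
EI_{\tau<\infty}\int_\tau^{\tau+\rho^2}|b(t,x_t)|\,dt\leq N\hat b\rho P(\tau<\infty).
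\end{equation}
In particular, \eqref{occ} with $\tau_0=0$, $\tau_1=T$ defines a triple with $\cN\leq N_T$. We use this triple and $z_0=0$.

Let $Q\in\cD_k$, $r=\Lambda^{-k}$, and let $\tau$ be the first time $(t,x_t)$ hits the closure of $Q$. By \eqref{mod},
$$
|F|(Q)\leq N\hat brP(\tau<\infty).
$$
By \eqref{mod} and Doob's inequality, for $\epsilon\in(0,1]$,
$$
EI_{\tau<\infty}\sup_{t\leq\epsilon^2r^2}|x_{\tau+t}-x_\tau|\leq N\epsilon rP(\tau<\infty).
$$
Choose $\epsilon$ with $N\epsilon\leq1/2$. Then with probability at least $P(\tau<\infty)/2$ the process $(t,x_t)$ spends at least the time $\epsilon^2r^2$ in $Q^*$. Thus, if $Q^*\subset\{t\leq T\}$,
$$
|F|(Q)\leq N\hat br^{-1}\mu(Q^*)\leq N\hat bM(Q).
$$
A stack has at most two other boxes with $|F|(Q)\neq0$, and for them $|F|(Q)\leq Nr$.

Let $A_k$ be the supremum of $M(\Sigma)$ over the stacks of level $k$. It is finite, and $A_0\leq N_T$. Since $J(Q)\leq r|\pi|(Q^*)+|F|(Q^*)$, the above bounds give $J(\Sigma)\leq N\hat bA_k+N\Lambda^{-k}$ for stacks of level $k$. Now \eqref{step1} shows that, for small $\hat b$,
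$$
A_{k+1}\leq\tfrac34\Lambda^{-\gamma}A_k+N\Lambda^{-k}.
$$
Hence $A_k\leq N_T\Lambda^{-k\gamma}$.

For the stacks of level $k$, the numbers $\sum_{Q\in\Sigma}|F(Q)|$ are at most $A_k$, and their sum is at most $\cN$. Let $f$ be bounded with compact support. By H\"older's inequality and \eqref{c1},
$$
\sum_{Q\in\cD_k}c(Q)|F(Q)|\leq N\Lambda^{k\alpha/s}\|f\|_{L_{p,q}}A_k^{1/s}\cN^{1-1/s}
\leq N_T\Lambda^{-k(\gamma-\alpha)/s}\|f\|_{L_{p,q}} .
$$
It remains to use \eqref{c0} and monotone convergence. The theorem is proved. \qed

{\bf Proof of Theorem \ref{cond}.} Existence is Theorem \ref{exist} (i).

To prove uniqueness, take $\lambda$ from Theorem \ref{pde2}, $T>0$, and a Borel $c(t,x)$ with $0\leq c\leq1$. Put $f=(\lambda+c)I_{t<T}$ and $b_n=bI_{|b|\leq n}$. Let $u_n$ be the solution of
$$
\cL_0u_n+b_n\cdot Du_n-(\lambda+c)u_n=-f
$$
provided by that theorem. Uniformly in $n$ we have $|u_n|\leq N$, and the oscillation of $u_n$ on any $C\in\bC_{1/n}$ is at most $Nn^{\beta-2}$.

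For any $(t_0,x_0)$ the function
$$
v(t,x)=u_n(t_0+t/n^2,x_0+x/n)-u_n(t_0,x_0)
$$
satisfies $|v|\leq Nn^{\beta-2}$ and $|\cL_0v|\leq|Dv|+Nn^{-2}$ in $C_1$, where $\cL_0$ has the rescaled matrix. By Theorem \ref{pde} (iii), $u_n$ is locally in $W^{1,2}_{2d+4}$ and $|Du_n|\leq Nn^{\beta-1}$. Consequently
\begin{equation}\label{tail}
|(b-b_n)\cdot Du_n|\leq N|b|^\beta I_{|b|>n}.
\end{equation}

Let $x_t$ be a solution satisfying \eqref{beta}. Put $\phi_t=\int_0^t(\lambda+c(t',x_{t'}))\,dt'$ and
$$
\tau^m=m\wedge\inf\Big\{t:|x_t|+\int_0^t|b(t',x_{t'})|^\beta\,dt'\geq m\Big\}.
$$
It\^o's formula applies to $u_n(t,x_t)e^{-\phi_t}$ on $[0,\tau^m]$. To see this, mollify $u_n$, use Theorem \ref{alex} for $\partial_tu_n$ and $D^2u_n$, and use locally uniform convergence for $u_n$ and $Du_n$. Together with \eqref{tail} the formula gives
$$
\Big|u_n(0,0)-E\int_0^\infty e^{-\phi_t}f(t,x_t)\,dt\Big|
\leq NEe^{-\lambda\tau^m}+NE\int_0^{\tau^m}(|b|^\beta I_{|b|>n})(t,x_t)\,dt .
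$$
Let $n\to\infty$ and then $m\to\infty$. We find that $1-Ee^{-\phi_T}=\lim_nu_n(0,0)$. The limit does not depend on the solution.

Now take $c=\sum_{i\leq k}\xi_ic_i$ with $0\leq c_i\leq1$ and $0\leq\xi_i\leq1/k$. The Laplace transform of a bounded random vector is analytic. So the joint law of the integrals $\int_0^Tc_i(t,x_t)\,dt$ does not depend on the solution. Since the paths are continuous, these laws determine the law of $x_\cdot$. The theorem is proved. \qed

{\bf Proof of Theorem \ref{main}.} The case of norm (I) with $p>q$ is covered by Theorem \ref{exist}. In all other cases (A) or (B) holds. Take $\beta\in(1,\min(2,p,q))$ with $\beta\kappa<1$. The pair $(p/\beta,q/\beta)$ satisfies the assumptions of Theorem \ref{kry}, and by H\"older's inequality $[b]_1$ does not increase when we pass to this pair. Apply that theorem with $f=|b|^\beta I_{C_n}$, $n=1,2,\dots$. It shows that every solution satisfies \eqref{beta}. Theorem \ref{cond} finishes the proof. \qed

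\section{An example of nonuniqueness}\label{s5}

Let $\cO=(1,2)\times B_1$, and write $\|\cdot\|_1$ for the norm in $L_1(\cO)$. Functions on $\cO$ are extended by zero. Let $b^0=(\zeta,0,\dots,0)$, where $0\leq\zeta\in C_0^\infty(\cO)$ and $\zeta\not\equiv0$. Let $\mu_0(t,x)$ be the density of the solution of $dx_t=dw_t+b^0(t,x_t)\,dt$, $x_0=0$. It is continuous and positive for $t>0$.

We call $(\mu,b,R)$ an \emph{approximate solution} if $\mu-\mu_0$ and $b$ are continuous with compact support in $\cO$, $\mu>0$ on $\bar\cO$, $R\in L_1(\cO)$, and
\begin{equation}\label{fp}
\partial_t\mu-\tfrac12\Delta\mu+\dv(b\mu+R)=0
\end{equation}
in the sense of distributions on $(0,\infty)\times\bR^d$. An example is $(\mu_0,0,b^0\mu_0)$. The aim is to remove $R$ while keeping the Morrey norms of $b$ small.

Fix a probability density $\varphi=\varphi_0^2$ with $\varphi_0\in C_0^\infty(B_1)$. Put $\varphi_r(x)=r^{-d}\varphi(x/r)$ and
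$$
\iota=\frac14\int\frac{|D\varphi|^2}{\varphi}\,dx=\int|D\varphi_0|^2\,dx\in(0,\infty).
$$

\begin{lemma}\label{ci}
Let $(\mu,b,R)$ be an approximate solution. Let $\varepsilon\in(0,1]$, $\eta,\rho'>0$, $\kappa'>1$, and $\omega=\varepsilon^2/(\iota+\varepsilon^2)$. For every sufficiently small $r>0$ there is an approximate solution $(\mu+\vartheta,b+v,\tilde R)$ with the following properties.

(a) We have $\|\vartheta\|_1+\|v\|_1\leq\eta$ and
$$
\|\tilde R\|_1\leq(1-\omega/2)\|R\|_1+\eta,\qquad
\|(b+v)(\mu+\vartheta)-b\mu\|_1\leq\omega\|R\|_1+\eta .
$$

(b) We have $|v|\leq\varepsilon/r$, and each $v(t,\cdot)$ vanishes outside a ball of radius $2r$.

(c) For either norm, all $p,q$ with $\kappa\geq\kappa'$, and all $C\in\bC_\rho$, $\rho>0$, we have $\rho\langle v\rangle_C\leq N(d)\varepsilon$. If $\rho\geq\rho'$, then also $\rho\langle v\rangle_C\leq\eta$.
\end{lemma}

Proof. We replace the flux $R$ by small masses that are compressed to radius $r$, carried fast along short segments, and spread out again. The drift $v$ accompanies them and does a part of the work.

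\emph{Step 1. Segments.} Take a small $\eta'\in(0,1)$. We claim that there are $L>0$ and a finite sum
$$
R'=\sum_ic_iI_{T_i}(t)G_i(x),\qquad G_i(x)=e_i\int_0^L\varphi_h(x-x_i-le_i)\,dl,\qquad h=\eta'L,
$$
such that
\begin{equation}\label{appr}
\|R-R'\|_1\leq\eta',\qquad\sum_ic_i|T_i|L\leq\|R\|_1+\eta' .
\end{equation}
Here $c_i>0$, $|e_i|=1$, the $T_i$ are closed intervals in $(1,2)$, and the closed $h$-neighborhoods of the segments $[x_i,x_i+Le_i]$ lie in $B_1$.

Indeed, first approximate $R$ by a finite sum of terms $I_T(t)g(x)e$ with disjoint supports, where $|e|=1$ and $g\geq0$ is continuous with compact support in $B_1$. Then replace $g$ with its convolution with the probability density $L^{-1}\int_0^L\varphi_h(\cdot-le)\,dl$, where $L$ is small. Finally, replace the convolution with a Riemann sum of the same total mass.

Observe that
\begin{equation}\label{divG}
\dv G_i=\varphi_h(\cdot-x_i)-\varphi_h(\cdot-x_i-Le_i).
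\end{equation}

\emph{Step 2. The perturbation.} Cut each $T_i$ into $n$ equal intervals and label all the pieces by an index $j$. A piece $Y_j$ of $T_i$ inherits $x_j=x_i$ and $e_j=e_i$, and gets the mass $m_j=c_i|Y_j|$. Choose pairwise distinct points $t_j$ in the interiors of the $Y_j$. Put
$$
V=\frac{\iota+\varepsilon^2}{\varepsilon r},\qquad Z_j=[t_j,t_j+L/V],\qquad W_j=[t_j-r^2,t_j+L/V+r^2].
$$
For small $r<h/2$ the $W_j$ are disjoint and lie in the interiors of the $Y_j$.

Let $y_j(t)=x_j+e_j\min(V(t-t_j)_+,L)$. Let $\xi_j(t)$ be the continuous function equal to one on $Z_j$, zero outside $W_j$, and affine on the two remaining intervals. Put
$$
\varrho_j=r\xi_j+h(1-\xi_j),\qquad
\psi_j(t,x)=\varphi_{\varrho_j(t)}(x-y_j(t)),\qquad
U_j=\dot y_j+\frac{\dot\varrho_j}{\varrho_j}(x-y_j).
$$
Then $\partial_t\psi_j+\dv(\psi_jU_j)=0$, and $U_j=0$ for $t\notin W_j$. Let $\bar\psi_j$ be affine in $t$ and equal to $\psi_j$ at both ends of $Y_j$. Take $\chi\in C_0^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. Define
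$$
\vartheta=\sum_jm_jI_{Y_j}(\psi_j-\bar\psi_j),\qquad
v=\frac\varepsilon r\sum_je_j\,\xi_j(t)\,\chi\Big(\frac{x-y_j(t)}r\Big).
$$
Both functions are continuous with compact support in $\cO$, and (b) holds. By \eqref{divG},
$$
\partial_t\vartheta+\dv\Big(\sum_jm_j\psi_jU_j-R'\Big)=0 .
$$
Therefore $(\mu+\vartheta,b+v,\tilde R)$ satisfies \eqref{fp} with
\begin{equation}\label{newR}
\tilde R=R-R'+\sum_jm_j\psi_jU_j+\tfrac12D\vartheta-b\vartheta-v\mu-v\vartheta .
\end{equation}

\emph{Step 3. Proof of (a).} Write $\vartheta=\vartheta'+\vartheta''$, where $\vartheta'=\sum_jm_jI_{W_j}\psi_j\geq0$. The function $\vartheta''$ involves only translates of $\varphi_h$, and $m_j=O(1/n)$. So $|\vartheta''|+|D\vartheta''|\leq K/n$, with $K$ independent of $n$ and $r$. Fix $n$ so large that $\mu+\vartheta''>0$ on $\bar\cO$ and
$$
\|\vartheta''\|_1+\|D\vartheta''\|_1+\|b\vartheta''\|_1\leq\eta' .
$$
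Now fix the $t_j$ and let $r\downarrow0$. Then $\vartheta'$, $b\vartheta'$, $v$, $v\mu$, and $v\vartheta''$ tend to zero in $L_1$. Apart from $R-R'$, what is left of \eqref{newR} is
$$
\sum_jm_jI_{W_j}X_j,\qquad X_j=\psi_jU_j+\tfrac12D\psi_j-v\psi_j .
$$
The integral of $\psi_j|U_j|$ over $(W_j\setminus Z_j)\times\bR^d$ is at most $2h=2\eta'L$. The integral of $|D\psi_j|+|v|\psi_j$ over the same set is at most $Nr$.

The main computation concerns $t\in Z_j$. There $X_j=V'\psi_je_j+\frac12D\psi_j$, where $V'=V-\varepsilon/r=\iota/(\varepsilon r)$. The inequality $|X|\leq(|X|^2+A^2)/(2A)$ with $A=V'\psi_j$ gives
$$
|X_j|\leq V'\psi_j+\tfrac12e_j\cdot D\psi_j+\frac{|D\psi_j|^2}{8V'\psi_j}
$$
where $\psi_j>0$. Elsewhere $X_j=0$ and $D\psi_j=0$. The middle term has zero integral in $x$. Hence
$$
\int_{\bR^d}|X_j|\,dx\leq V'+\frac{\iota}{2V'r^2}=V-\frac{\varepsilon}{2r}=V\Big(1-\frac\omega2\Big).
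$$
Since $|Z_j|=L/V$, the integral of $|X_j|$ over $Z_j\times\bR^d$ is at most $(1-\omega/2)L$. The integral of $|v|\psi_j$ over this set equals $\omega L$.

By \eqref{appr} we have $\sum_jm_jL\leq\|R\|_1+\eta'$. We conclude that
$$
\limsup_{r\downarrow0}\|\tilde R\|_1\leq2\eta'+(1-\omega/2+2\eta')(\|R\|_1+\eta'),
$$
$$
\limsup_{r\downarrow0}\|b\vartheta+v\mu+v\vartheta\|_1\leq\eta'+\omega(\|R\|_1+\eta').
$$
This gives (a) if $\eta'$ was chosen small enough.

\emph{Step 4. Proof of (c).} If $\rho\leq r$, then $\rho\langle v\rangle_C\leq\varepsilon$ by (b). Let $\rho\geq r$. The $j$th term of $vI_C$ vanishes outside
$$
\Gamma_j=\{(t,x)\in C:t\in W_j,\ |x-y_j(t)|<2r\}.
$$
Recall that $V\geq\iota/r$. The projection of $\Gamma_j$ on the $t$-axis has length at most $N\rho r$, and its sections at fixed $t$ have volume at most $Nr^d$. Its projection on $\bR^d$ has volume at most $N\rho r^{d-1}$, and its sections at fixed $x$ have length at most $Nr^2$. Thus $\|I_{\Gamma_j}\|_{L_{p,q}}$ is at most $Nr^{d/p}(\rho r)^{1/q}$ for norm (I), and at most $Nr^{2/q}(\rho r^{d-1})^{1/p}$ for norm (II). In both cases
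\begin{equation}\label{one}
\rho\,\frac\varepsilon r\,\langle I_{\Gamma_j}\rangle_C\leq N(d)\,\varepsilon\,(r/\rho)^{\kappa-1}.
\end{equation}

The $t_j$ are distinct. So there is $\rho_*\in(0,\rho']$ such that, for all small $r$ and $\rho\leq\rho_*$, at most one $\Gamma_j$ is nonempty. For $\rho\geq\rho_*$ we add the bounds \eqref{one} over $j$. The sum is at most a fixed constant times $(r/\rho_*)^{\kappa'-1}$, which tends to zero with $r$. The lemma is proved. \qed

{\bf Proof of Theorem \ref{non}.} Start with $(\mu_0,b_0,R_0)=(\mu_0,0,b^0\mu_0)$. For $\varepsilon_0\in(0,1]$, to be chosen at the end, and $k\geq1$ put
$$
\varepsilon_k=\frac{\varepsilon_0}{\sqrt k},\qquad\omega_k=\frac{\varepsilon_k^2}{\iota+\varepsilon_k^2},\qquad
A_0=\|R_0\|_1>0,\qquad A_k=\Big(1-\frac{\omega_k}4\Big)A_{k-1}.
$$
Since $\sum_k\omega_k=\infty$, we have $A_k\to0$.

Define $(\mu_k,b_k,R_k)$, with $b_k=b_{k-1}+v_k$, by applying Lemma \ref{ci} with
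$$
\varepsilon=\varepsilon_k,\qquad\eta=\min(\omega_kA_{k-1}/4,\ \varepsilon_02^{-k}),\qquad
\kappa'=1+\frac1{k+1},\qquad\rho'=\rho'_{k-1}.
$$
Here $\rho'_0=1$ and $\rho'_k=2^{-k}r_k$. We take $r=r_k<\rho'_{k-1}$ so small that, in addition,
\begin{equation}\label{lac}
\varepsilon_k/r_k\geq\sum_{1\leq j<k}\varepsilon_j/r_j .
\end{equation}

By (a) and induction, $\|R_k\|_1\leq A_k$ and
$$
\|b_k\mu_k-b_{k-1}\mu_{k-1}\|_1\leq2\omega_kA_{k-1}=8(A_{k-1}-A_k).
$$
Hence $\mu_k$, $b_k$, and $b_k\mu_k$ converge in $L_1(\cO)$ and almost everywhere. The limits are $\mu\geq0$, $b=\sum_kv_k$, and $b\mu$. (We put $b=0$ where the series does not converge absolutely.) They satisfy \eqref{fp} with $R=0$.

(i) Let $\kappa\geq1+1/(m+1)$, $k\geq m$, and $C\in\bC_\rho$. By (b) and (c), $\rho\langle v_k\rangle_C\leq\varepsilon_02^{-k}$ unless $\rho'_k<\rho<\rho'_{k-1}$. The exception occurs for at most one $k$, and then $\rho\langle v_k\rangle_C\leq N\varepsilon_k$. Therefore
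\begin{equation}\label{small}
[b-b_{m-1}]_1\leq N(d)\varepsilon_0m^{-1/2}.
\end{equation}
Since $b_{m-1}$ is bounded, (i) follows.

(ii) Consider $\sum_{k=m}^n|v_k|$ at a point where it is not zero. By \eqref{lac} it is at most $2\varepsilon_k/r_k$, where $k$ is the last index with $v_k\neq0$ at this point. So by (b), for every $t$,
$$
\int_{\bR^d}\Big(\sum_{k=m}^n|v_k(t,x)|\Big)^d\,dx\leq N\sum_{k\geq m}\varepsilon_k^d .
$$
For $d\geq3$ the right-hand side tends to zero as $m\to\infty$. Thus $\sum_kv_k$ converges in $L_d(\bR^d)$ uniformly in $t$.

(iii) The functions $\mu-\mu_0$ and $b\mu-R_0$ are summable and vanish outside $\cO$. They satisfy
$$
(\partial_t-\tfrac12\Delta)(\mu-\mu_0)+\dv(b\mu-R_0)=0 .
$$
Testing with functions of $t$ alone shows that $\mu(t,\cdot)$ is a probability density for almost all $t$. Testing with $x^1$ shows that $\int b^1\mu\,dxdt=A_0$.

For $t<1$ the density $\mu$ is that of a Wiener process started at the origin. By Theorem \ref{sup} there is a solution of \eqref{sde} on $[0,3]$ that has density $\mu(t,\cdot)$ for almost all $t$. We continue it beyond $t=3$ as a Wiener process. For this solution
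$$
E\int_0^\infty|b(t,x_t)|\,dt=\|b\mu\|_1<\infty,\qquad Ex^1_2=A_0 .
$$

For $p=q=2$ we have $\kappa=(d+1)/2\geq3/2$. So \eqref{small} with $m=1$ gives $[b]_1\leq N(d)\varepsilon_0$. If $\varepsilon_0$ is small, Theorem \ref{exist} (i) with $\beta=3/2$ provides a solution $\tilde x_t$ with
$$
|E\tilde x_2|\leq E\int_0^2|b(t,\tilde x_t)|\,dt\leq N(d)\varepsilon_0 .
$$
The number $A_0$ does not depend on $\varepsilon_0$. For small $\varepsilon_0$ the laws of $x_2$ and $\tilde x_2$ are therefore different. The theorem is proved. \qed

\section{Results taken from other papers}\label{s6}

The first fact is the parabolic Aleksandrov estimate of \cite{K86}; see also Section 1.1 of \cite{Kb}.

\begin{theorem}\label{alex}
Let $dx_t=\sigma(t,x_t)\,dw_t+b_t\,dt$, and let $\tau_0\leq\tau_1$ be bounded stopping times with $E\int_{\tau_0}^{\tau_1}|b_t|\,dt<\infty$. Then there is $K<\infty$ such that $E\int_{\tau_0}^{\tau_1}f(t,x_t)\,dt\leq K\|f\|_{L_{d+1}}$ for all Borel $f\geq0$.
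\end{theorem}

The next two theorems hold for either norm. In the first one no relation between $p$ and $q$ is assumed.

\begin{theorem}\label{pde}
Let $p,q\in(1,\infty)$. There are $\theta,\lambda_0,N>0$, depending only on $d,\delta,p,q$, such that the following holds if $a_1^\sharp\leq\theta$.

(i) For $\lambda\geq\lambda_0$ and $f\in L_{p,q}$ the equation $\cL_0u-\lambda u=f$ has a unique solution $u\in W^{1,2}_{p,q}$, and $\|u\|_{W^{1,2}_{p,q}}\leq N\|f\|_{L_{p,q}}$.

(ii) For $u\in W^{1,2}_{p,q}$ we have $[\partial_tu]_1+[D^2u]_1\leq N[\cL_0u]_1+N\|u\|_{W^{1,2}_{p,q}}$.

(iii) Let $v\in W^{1,2}_{p,q}(C_1)$ be bounded, and let $|\cL_0v|\leq|Dv|+K$ in $C_1$ for a constant $K$. Then $v\in W^{1,2}_{2d+4}(C_{1/2})$ and $|Dv|\leq N(K+\sup_{C_1}|v|)$ in $C_{1/2}$.
\end{theorem}

Assertion (i) is due to Dong and Kim \cite{DK} and is stated as Theorem 4.1 of \cite{K2}. If $f$ belongs to two such spaces, then the two solutions coincide, because the method of continuity can be run in the intersection. Assertion (ii) follows from Lemma 4.9 of \cite{K2} with $\alpha=1/2$ and $\beta=\rho=1$ there. That lemma treats small cylinders, and on the others the bound is trivial. Assertion (iii) is the usual interior estimate. It is derived from (i), used for finitely many pairs of exponents, by cutting off and embedding; compare Lemma 4.4 and Corollary 4.6 of \cite{K2}.

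We also use two standard embeddings. Functions in $W^{1,2}_{p,q}$ are bounded if $d/p+2/q<2$. For $u\in W^{1,2}_{2d+4}$, both $u$ and $Du$ are bounded and H\"older continuous of order $1/2$ in the parabolic metric.

The following is contained in Theorem 3.5 and Lemmas 2.5 and 2.8 of \cite{K2}.

\begin{theorem}\label{pde2}
Let $d/p+2/q\geq1$ and $1<\beta<\min(2,p,q)$. There are $\theta,\hat b,\lambda,N>0$, depending only on $d,\delta,p,q,\beta$, with the following property. If $a^\sharp_1\leq\theta$, $[b]_1\leq\hat b$, $|c|\leq1$, and $f$ is bounded, then the equation
$$
\cL_0u+b\cdot Du-(\lambda+c)u=f
$$
has a continuous solution $u$ that is locally in $W^{1,2}_{p/\beta,q/\beta}$. It satisfies $|u|\leq N\sup|f|$, and its oscillation on any $C\in\bC_\rho$, $\rho\leq1$, is at most $N\rho^{2-\beta}\sup|f|$.
\end{theorem}

From \cite{K} we take Theorem 3.13, applied to $f=|b|^\beta$, and Theorem 3.8 (i).

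\begin{theorem}\label{exist}
Let $d/p+2/q\geq1$, $a^\sharp_1\leq\theta$, and $[b]_1\leq\hat b$.

(i) Let $1<\beta<\min(2,p,q)$. If $\theta,\hat b$ are small enough, depending only on $d,\delta,p,q,\beta$, then \eqref{sde} has a solution with
$$
E\int_0^T|b(t,x_t)|^\beta\,dt\leq N(d,\delta,p,q,\beta,T)[b]_1^\beta,\qquad T<\infty .
$$

(ii) If \eqref{old} holds and $\theta,\hat b$ are small enough, depending only on $d,\delta,p,q$, then all solutions of \eqref{sde} have the same law.
\end{theorem}

The last fact is a case of the superposition principle; see Theorem 2.5 and Remark 2.3 of \cite{Tr}.

\begin{theorem}\label{sup}
Let $\mu(t,\cdot)$ be a probability density for almost all $t\in(0,T)$, and let $\mu(t,x)\,dx$ converge weakly to the unit mass at the origin as $t\downarrow0$. Assume that $b\mu\in L_1((0,T)\times\bR^d)$ and that $\partial_t\mu-\frac12\Delta\mu+\dv(b\mu)=0$ in the sense of distributions. Then \eqref{sde} with unit $\sigma$ has a solution on $[0,T]$ such that $x_t$ has density $\mu(t,\cdot)$ for almost all $t$.
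\end{theorem}

\end{document}
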